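\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\fin}{\ \ $\Box$\medskip}

\title{Conservative Diffeomorphism Groups\\ and the Schreier Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has the Schreier property if each of its countable subsets lies in a
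finitely generated subgroup. Le Roux and Mann asked whether this holds for the
area preserving $C^r$ diffeomorphisms of the sphere and for the Hamiltonian
$C^r$ diffeomorphisms of the torus. We show that the answer is negative for every
finite $r\geq1$, and that the property fails in the same way for the volume
preserving and Hamiltonian groups of all closed manifolds of dimension at least
two. The obstruction is a sharp bound: a generic $n$-tuple of conservative $C^r$
diffeomorphisms lies in no group of conservative maps with fewer than $n$
generators, even if the generators are only of class $C^{r-1,1}$.
\end{abstract}

\noindent Math. Sub. Class.: 57S05, 37C05, 20F05, 22F50

\section{Introduction}

Every countable group embeds in a group with two generators~\cite{HNN}. When the
countable group consists of transformations of a given kind, one may ask for
finitely many generators of the same kind. This relative embedding problem was
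posed by Schreier in 1935, as Problem 111 of the Scottish Book~\cite{SB}, and a
group is said to have the {\em Schreier property} if each of its countable
subsets is contained in a finitely generated subgroup.

For infinite symmetric groups the property was proved by Galvin~\cite{Gal}. On
manifolds, the basic construction stores a whole sequence of maps in a single
one, by conjugating its terms into disjoint shrinking balls. It was used by
Calegari and Freedman~\cite{CF}, Avila~\cite{Av} and Militon~\cite{Mi} to produce
distortion elements.

With this construction Le Roux and Mann~\cite{LM} proved the Schreier property
for $\Diff^r_0(M)$, for every closed manifold $M$ and every $r\neq\dim M+1$.
Shrinking is impossible when a volume is preserved, and in the Introduction
of~\cite{LM} they state as an open question whether
$\Diff^r_0(S^2,\mathrm{area})$, $r\geq1$, has the property. On the torus the mean
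rotation vector gives an obvious obstruction, and they ask the same question for
its kernel, the Hamiltonian group. To our knowledge neither question has been
answered for any $r\geq1$.

Two classical counting arguments come close to the problem. The method of
Vitushkin and Kolmogorov~\cite{Vi,KT} excludes superposition formulas by comparing
the exponents of the metric entropy of two function spaces. Tuples of $C^r$ maps
of different lengths have the same exponent, and a comparison of the constants
fails because the words and the norms of the generators are arbitrary. Gaboriau's
theory of cost~\cite{Ga1} shows that the orbit relation of a free probability
preserving action of a free group of rank $n$ needs $n$ generators, but it gives
no bound for a larger relation.

In this note we answer both questions for all finite $r\geq1$. We study equations
\begin{equation}\label{eq:words}
g_i=w_i(a_1,\dots,a_m),\qquad i=1,\dots,n,
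\end{equation}
where the $w_i$ are words, $m<n$, and all the maps preserve a volume form or a
symplectic form. By Baire's theorem, it is enough to exclude that
eqs.\,(\ref{eq:words}) have uniformly bounded solutions $a$ for an open set of
data $g$. The argument has three parts.

\smallskip\noindent
1) ({\bf Linearization}.) If $g$ is perturbed at a very small scale, the
variations of the $r$-th derivatives of $g$ and $a$ are related, up to quadratic
terms, by an $n\times m$ matrix $P$ of weighted composition operators. It is
obtained from the words by Fox's calculus~\cite{Fox} (Sect.\,2).

\smallskip\noindent
2) ({\bf Dimension count}.) Since the measure is preserved, such operators carry
an approximate trace, and $m<n$ forces a definite part of a random perturbation
to lie almost in the cokernel of $P$. This is an approximate form of the von
Neumann dimension count which underlies $\ell^2$-Betti numbers~\cite{Ga2}. The
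operator $P$ depends on the solution, which is chosen after the perturbation.
Concentration of measure and an entropy bound give one perturbation which works
for all the relevant $P$ (Sect.\,3).

\smallskip\noindent
3) ({\bf Accumulation of energy}.) It follows that a perturbation of size $\eps$
raises the least squared $H^r$ norm of a solution by $\Lambda\eps^2$, where
$\Lambda$ is as large as we wish if $\eps$ is small. About $\eps^{-2}$ such
perturbations can be composed without leaving the open set, and this contradicts
the bound on the solutions. The use of energy increments under weak convergence
is borrowed from the theory of differential inclusions~\cite{Ki,DS} (Sect.\,4).

\smallskip
The main result, Theorem~\ref{th:main}, is local. Normalize the total volume to
one and let $U$ be an open set. If a group of conservative maps of class
$C^{r-1,1}$ contains elements which agree on $U$ with a generic $n$-tuple of
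conservative $C^r$ diffeomorphisms, then it needs at least $n\,\mathrm{vol}(U)$
generators. For $U=M$ the bound is $n$, which is optimal.

As a consequence the Schreier property fails, on every closed manifold of
dimension at least two and for $1\leq r<\infty$, for the groups of volume
preserving, symplectic and Hamiltonian $C^r$ diffeomorphisms, for their commutator
subgroups, and for the groups of conservative bi-Lipschitz homeomorphisms
(Theorem~\ref{th:schreier}). The cases $r=\infty$ and $r=0$, also raised
in~\cite{LM}, are not settled here. For $r=\infty$, Baire's theorem bounds a given
norm of the solutions only over a set of data which is open for a stronger norm,
whereas our argument needs the same norm on both sides.

\section{Conservative maps and linearized words}

This Section describes the variation of the highest derivative of a word along a
weakly convergent sequence of arguments. We use the following

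\smallskip\noindent{\bf Notations}:
\begin{description}
\item[$M$] a closed connected smooth manifold of dimension $d\geq2$, embedded in a
Euclidean space; the embedding defines the Riemannian distance and the Sobolev
norms of maps $M\to M$, and $H^s=W^{s,2}$,
\item[$\omega$] a smooth volume form or a smooth symplectic form on $M$,
\item[$\mu$] the associated measure, normalized by $\mu(M)=1$,
\item[$r$] an integer, $1\leq r<\infty$,
\item[$\D$] the group of $C^r$ diffeomorphisms preserving $\omega$, a Polish group
in the $C^r$ topology,
\item[$\Lip$] the group of homeomorphisms $a$ such that $a$ and $a^{-1}$ are of
class $W^{r,\infty}=C^{r-1,1}$ and $a^*\omega=\omega$ almost everywhere,
\item[$\D(U)$] for $U$ open, the closure in $\D$ of the group generated by the
flows of the fields {\em exact in} $U$, i.e. of the smooth vector fields $X$ such
that $\iota_X\omega$ has a primitive with compact support in $U$.
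\end{description}

The elements of $\Lip$ preserve $\mu$, and the chain rule up to order $r$ holds for
them almost everywhere. We fix a constant $K$ and words $w_1,\dots,w_n$ in the
letters $t_1^{\pm1},\dots,t_m^{\pm1}$, and put
$$
\B=\{a=(a_1,\dots,a_m)\in\Lip^m:\ \|a_j^{\pm1}\|_{W^{r,\infty}}\leq K\
\mbox{for all }j\}.
$$
The value of a word $u$ at $a$ is denoted by $a_u$, so that
$a_{us}=a_u\circ a_s$. Every sequence in $\B$ has a subsequence which converges,
in $C^{r-1}$ and weakly in $H^r$, to an element of $\B$. For $r=1$ the equation
$a_j^*\omega=\omega$ passes to the limit by the weak continuity of the minors of a
Jacobian matrix.

By the theorems of Darboux and Moser, $M$ is covered by charts in which $\omega$ is
one and the same constant form $\omega_0$ and $\mu$ is the Lebesgue measure. We
choose finitely many disjoint open sets, the {\em pieces}, each relatively compact
in the domain of such a chart, whose union has full measure. After translating the
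charts far apart, we identify this union with a bounded open set
$\Omega\subset\R^d$. A {\em cube of generation} $k$ is a dyadic cube of side
$2^{-k}$.

Let $J$ be the Lie group of the polynomial maps $v$ of $\R^d$ of degree at most
$r$ with $v(0)=0$ and $v^*\omega_0=\omega_0+O(|z|^r)$, under truncated
composition. Its unit is denoted by $1$. For $a\in\Lip$ and almost every
$x\in\Omega$, the Taylor polynomial of $z\mapsto a(x+z)-a(x)$ is an element
$j(a,x)$ of $J$, and
\begin{equation}\label{eq:chain}
j(ab,x)=j(a,bx)\,j(b,x).
\end{equation}
For a given word $u$, the jets $j(a_u,x)$, $a\in\B$, lie in a compact subset of
$J$.

Let $J_0$ be the normal subgroup of the elements of $J$ which agree with $1$ up to
degree $r-1$. Its tangent space at $1$ is the space $F$ of homogeneous polynomial
vector fields of degree $r$ which preserve $\omega_0$. Indeed, $J_0=1+F$ if
$r\geq2$, while for $r=1$ the group $J_0=J$ is special linear or symplectic and
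$F$ is its Lie algebra. We fix a scalar product on the polynomial maps, write
$N=\dim F$, and denote by $\pi(v)$ the orthogonal projection of $v-1$ on $F$.

A {\em weight} is a family $A=(A_s)$ of bounded measurable functions
$\Omega\to\mathrm{End}(F)$, indexed by the letters. It is a {\em step weight} if
the $A_s$ are constant on the cubes of some generation and have rational entries
in a fixed orthonormal basis $e_1,\dots,e_N$ of $F$. There are countably many step
weights. Given $a\in\B$ and a weight $A$, put
$$
(V_s\eta)(x)=A_s(x)\,\eta(a_sx),\qquad \eta\in L^2(M,F).
$$
Operators $P_u=P_u(a,A)$, acting on $\xi=(\xi_1,\dots,\xi_m)\in L^2(M,F^m)$, are
defined by $P_u=0$ for the empty word and by
\begin{equation}\label{eq:fox}
P_{t_j}\xi=\xi_j,\qquad P_{t_j^{-1}}\xi=-V_{t_j^{-1}}\xi_j,\qquad
P_{us}=V_sP_u+P_s .
\end{equation}

\begin{Lemma}\label{lem:lin}
There is a constant $C_1$ with the following property. Let $a^\nu,a\in\B$, with
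$a^\nu\to a$ uniformly and $\limsup\|a^\nu-a\|_{H^r}\leq\beta$, where $\beta>0$.
Put
$$
v^\nu_u(x)=j(a_u,x)^{-1}j(a^\nu_u,x),\qquad
\xi^\nu=\big(\pi(v^\nu_{t_1}),\dots,\pi(v^\nu_{t_m})\big).
$$
Then $\limsup\|\xi^\nu\|_2\leq C_1\beta$, and there is a step weight $A$, bounded
by $C_1$, such that
\begin{equation}\label{eq:lin}
\limsup_\nu\ \sum_{i=1}^n\big\|\pi(v^\nu_{w_i})-P_{w_i}(a^\nu,A)\,\xi^\nu\big\|_1
\leq C_1\beta^2 .
\end{equation}
\end{Lemma}

\Pf Only finitely many words occur in the proof, so that all the jets lie in a
fixed compact set. We write $o(1)$ for uniformly bounded sequences of functions
which tend to zero in measure.

Outside a set whose measure tends to zero, $a^\nu_ux$ and $a_ux$ lie in the same
piece. Their jets are then computed in the same charts. Hence
$\limsup\|v^\nu_{t_j}-1\|_2\leq C\beta$. Moreover $a^\nu_u\to a_u$ in $C^{r-1}$,
so that the distance of $v^\nu_u$ from $J_0$ is $o(1)$.

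For any bounded measurable function $f$ one has
$f\circ a^\nu_s-f\circ a_s=o(1)$. This is clear for continuous $f$, and follows in
general by approximation in $L^1$, since the maps preserve $\mu$. Applying this to
$f=j(a_u,\cdot)$ and using eq.\,(\ref{eq:chain}), we obtain
\begin{equation}\label{eq:v}
v^\nu_{us}(x)=c^{-1}\,v^\nu_u(a^\nu_sx)\,c\;v^\nu_s(x)+o(1),\qquad c=j(a_s,x).
\end{equation}
For $u=t_j$, $s=t_j^{-1}$ the left hand side is $1$. This gives the bound
$\limsup\|v^\nu_u-1\|_2\leq C\beta$ for the inverse letters, and then, by
induction, for all the words which occur.

For $v,v'\in J_0$ and $c\in J$ in compact sets, Taylor's formula gives
$$
\pi(c^{-1}vc\,v')=\Ad(c^{-1})\pi(v)+\pi(v')+O(|v-1|^2+|v'-1|^2).
$$
We apply it to eq.\,(\ref{eq:v}). The functions $\pi(v^\nu_u)$ then satisfy the
recursion (\ref{eq:fox}), for the tuple $a^\nu$ and the weight
$A^0_s(x)=\Ad(j(a_s,x)^{-1})|_F$, up to errors whose $L^1$ norms have upper limit
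$O(\beta^2)$. This proves eq.\,(\ref{eq:lin}) with $A^0$ in place of $A$.

Finally, choose a step weight $A$ with $\|A\|_\infty\leq\|A^0\|_\infty+1$ and
$\|A-A^0\|_2\leq\beta$. By the Cauchy--Schwarz inequality, replacing $A^0$ by $A$
changes $P_{w_i}\xi^\nu$ by at most $C\beta\|\xi^\nu\|_2$ in $L^1$. \fin

\section{Oscillating fields and the range of the linearized words}

The perturbations of the data will be flows of vector fields which oscillate at
very small scales. We fix $\kappa$, $0<\kappa<n$. Let $I=(0,1)^d$ and let $I'$ be
the concentric cube of volume $1-\kappa/n$. Each dyadic cube is divided
accordingly into a {\em core}, the copy of $I'$, and a {\em rim}.

For a smooth vector field $X$ preserving $\omega_0$, let $\hat X(x)\in F$ be the
homogeneous part of degree $r$ of its Taylor expansion at $x$. By cutting off
primitives of the forms $\iota_{e_p}\omega_0$ we obtain fields $X_1,\dots,X_N$,
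exact in $I$, with $X_p=e_p$ on $I'$. In particular $\hat X_p$ has the constant
value $e_p\in F$ on $I'$.

\begin{Definition}
A set $Z\subset\Omega$ is {\bf admissible} if it is a finite union of closed dyadic
cubes and $n\mu(Z)\geq m+6\kappa$. For $\nu$ large, a {\bf pattern} of level $\nu$
and depth $S$ on $Z$ consists of the following choices:

\noindent i) for each cube $Q\subset Z$ of generation $\nu$, an integer $k$ with
$\nu<k\leq\nu+S$;

\noindent ii) for each dyadic subcube $y+hI$ of $Q$, $h=2^{-k}$, and each
$i\leq n$, a sign $\sigma$ and an index $p\leq N$.

\noindent The pattern defines smooth fields $Y_1,\dots,Y_n$, which vanish outside
$Z$ and are given on these subcubes by
\begin{equation}\label{eq:Y}
Y_i(x)=\sigma h^rX_p\big((x-y)/h\big).
\end{equation}
We put $\zeta=(\hat Y_1,\dots,\hat Y_n):Z\to F^n$.
\end{Definition}

The functions $\zeta$ are bounded, uniformly in $Z,\nu,S$. Given $Z$, we denote by
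$P=P(a,A)$ the operator
$$
P:L^2(M,F^m)\to L^2(Z,F^n),\qquad P\xi=(P_{w_1}\xi,\dots,P_{w_n}\xi)|_Z .
$$
From now on all the weights are step weights bounded by $C_1$. The rest of this
Section is devoted to the following result.

\begin{Theorem}\label{th:range}
For every $L>0$ there are an integer $S$ and constants $\rho,c>0$ such that each
admissible set $Z$ carries patterns of depth $S$, one for every large level $\nu$,
whose functions $\zeta^\nu$ have the following property. Let $A$ be a weight and
$a\in\B$. Suppose that, along a sequence of levels, $a^\nu\in\B$,
$\limsup\|a^\nu-a\|_{H^1}<\rho$ and $\|\xi^\nu\|_2\leq L$. Then
\begin{equation}\label{eq:range}
\liminf\ \|\zeta^\nu-P(a^\nu,A)\,\xi^\nu\|_{L^1(Z)}\geq c .
\end{equation}
\end{Theorem}

The inequality will be obtained by pairing with a test function which is almost
annihilated by $P^*$. There is a constant $b$ such that $\|P\|^2\leq b$ for all
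$a,A,Z$. We choose an integer $q$ with $L\sqrt{nb/2q}\leq\kappa$ and put
$$
R=(1-PP^*/b)^q .
$$
Since $t(1-t/b)^{2q}\leq b/2q$ on $[0,b]$, the spectral theorem gives
\begin{equation}\label{eq:R}
0\leq R\leq1,\qquad \|RP\|\leq\sqrt{b/2q}.
\end{equation}
Given a pattern, let $\psi$ be equal to $\zeta$ on the cores of its subcubes and to
zero on their rims. Thus $\psi$ is constant on each of these cores and
$|\psi|\leq\sqrt n$. We shall bound from below
$$
\Psi(a)=\langle\zeta,R(a,A)\,\psi\rangle .
$$

The operators $P$, $P^*$ and their products are finite sums of {\em monomials}
\begin{equation}\label{eq:mono}
(T\eta)(x)=B(x)\,\eta(a_ux),
\end{equation}
where $B(x)$ is a product of constant matrices and of values of the $A_s$, of their
transposes and of $1_Z$ at points $a_{u'}x$. For the products of at most $2q$
factors, the number of monomials, the words $u,u'$ and the bounds on $B$ can be
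taken independent of $a,A,Z$. Let $W$ be a finite set of words which contains the
empty word, all these words, and the products of two of them.

Below, constants $C$ may depend on $q$, but not on $a,A,Z,S,\nu$. The level $\nu$ is
so large that $A$ and $1_Z$ are constant on the cubes of generation $\nu$. We write
$o(1)$ for quantities which tend to zero as $\nu\to\infty$, for fixed $S,A,Z$,
uniformly in $a\in\B$ and in the pattern.

The intersections with $\Omega$ of the cores and of the rims of the cubes of
generation $k$ will be called $k$-{\em atoms}, and $x\sim_kx'$ means that $x,x'$
lie in the same $k$-atom. Let $E_k(\eta)$, $0<\eta\leq1$, be the set of points
whose closed ball of radius $\eta2^{-k}$ in $M$ is not contained in a $k$-atom.
Since $M\setminus\Omega$ is a compact null set,
\begin{equation}\label{eq:edge}
\mu(E_k(\eta))\leq C\eta+o(1),\qquad k>\nu .
\end{equation}

A word may move a point by a distance comparable with $2^{-k}$, but for a given
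point this happens only for few values of $k$. This is the reason for using
several generations in a pattern. Precisely, call $(x,k)$ {\em regular} for $a$ if,
for each $u\in W$, the point $x'=a_ux$ satisfies one of the following conditions:

\smallskip\noindent
(a) $a_{u'}x\sim_ka_{u'}x'$ for all $u'\in W$;

\noindent
(b) for all $u'\in W$, the points $a_{u'}x$ and $a_{u'}x'$ lie in different cubes
of generation $k$.

\begin{Lemma}\label{lem:reg}
For $S\geq2$ and $a\in\B$,
$$
\gamma:=\frac1S\sum_{k=\nu+1}^{\nu+S}\mu\{x:(x,k)\mbox{ is not regular}\}
\leq C\,\frac{\log S}{S}+o(1).
$$
\end{Lemma}

\Pf The maps $a_{u'}$, $u'\in W$, are uniformly bi-Lipschitz. Hence (b) holds if
$\dist(x,x')>C2^{-k}$. Condition (a) holds if $\dist(x,x')\leq2^{-k}/(CS)$ and none
of the points $a_{u'}x$ lies in $E_k(1/S)$. For given $x$ and $u$, the distance
lies between these two thresholds for at most $C\log S$ values of $k$. The Lemma
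follows from eq.\,(\ref{eq:edge}) and the invariance of $\mu$. \fin

We now take the pattern at random, all the choices being independent and uniform.

\begin{Lemma}\label{lem:mean}
There is a depth $S$, independent of $A$ and $Z$, such that
$\E\,\Psi(a)\geq4\kappa$ for all large $\nu$ and all $a\in\B$.
\end{Lemma}

\Pf For an operator $T$ on $L^2(Z,F^n)$ or on $L^2(M,F^m)$ put
$$
\tau_k(T)=\sum_{\Delta}\sum_e\langle1_\Delta e,\,T\,1_\Delta e\rangle ,
$$
where $\Delta$ runs over the $k$-atoms in the domain and $e$ over an orthonormal
basis of the fibre. Let $\tau'_k$ be the same sum restricted to the cores. For a
monomial (\ref{eq:mono}),
\begin{equation}\label{eq:tau}
\tau_k(T)=\int1[a_ux\sim_kx]\ \tr B(x)\,d\mu(x).
\end{equation}

We first compute the expectation. Let $x,x'\in Z$, and condition on the integer $k$
chosen in the cube of generation $\nu$ which contains $x$. The conditional
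expectation of the matrix $\psi(x')\zeta(x)^T$ vanishes if $x,x'$ lie in different
cubes of generation $k$, because the signs are independent. It also vanishes if
they lie in the same rim, and it is $N^{-1}$ times the identity of $F^n$ if they
lie in the same core. For $x'=a_ux$ and $(x,k)$ regular there are no other cases.
Summing over the monomials of $R$, we get
\begin{equation}\label{eq:mean}
\E\,\Psi(a)=\frac1{NS}\sum_k\tau'_k(R)+O(\gamma).
\end{equation}

Next we show that the average of the $\tau_k$ is almost a trace. Write
$1-(1-t/b)^q=t\,f(t)$, with $f$ a polynomial, and put $P'=f(P^*P)P^*$. Then
$$
PP'=1-R,\qquad 0\leq P'P\leq1 .
$$
Let $T$ be a monomial of $P$, with data $B,u$, and $T'$ a monomial of $P'$, with
data $B',u'$. Put $x'=a_{u'}a_ux$. By eq.\,(\ref{eq:tau}) and the invariance of
$\mu$ under $a_u$,
\begin{align*}
\tau_k(TT')&=\int1[x'\sim_kx]\ \tr\big(B(x)B'(a_ux)\big)\,d\mu(x),\\
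\tau_k(T'T)&=\int1[a_ux'\sim_ka_ux]\ \tr\big(B'(a_ux)B(x')\big)\,d\mu(x).
\end{align*}
If $(x,k)$ is regular, the two integrands are equal. In case (b) both vanish. In
case (a) both indicators are $1$, and $B(x')=B(x)$ because $A$ and $1_Z$ are
constant on the atoms. Therefore
$$
\frac1S\sum_k\tau_k(1-R)=\frac1S\sum_k\tau_k(P'P)+O(\gamma)\leq mN+O(\gamma).
$$

On $L^2(Z,F^n)$ one has $\tau_k(1)=nN\mu(Z)$. Moreover
$\tau'_k(R)\geq\tau_k(R)-N\kappa$, since $R\leq1$ and the rims in $Z$ have total
measure at most $\kappa/n$. Eq.\,(\ref{eq:mean}) now gives
$$
\E\,\Psi(a)\geq n\mu(Z)-m-\kappa-C\gamma\geq5\kappa-C\gamma ,
$$
and we conclude by Lemma~\ref{lem:reg}. \fin

From now on the depth $S$ is fixed as in Lemma~\ref{lem:mean}.

\begin{Lemma}\label{lem:stab}
There is $\theta>0$, independent of $A$ and $Z$, such that for all large $\nu$, all
patterns of level $\nu$ and all $a,a'\in\B$ with $\|a-a'\|_2\leq\theta2^{-\nu}$,
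one has $|\Psi(a)-\Psi(a')|\leq\kappa$.
\end{Lemma}

\Pf With $y=(a'_j)^{-1}x$ one has
$\dist(a_j^{-1}x,(a'_j)^{-1}x)\leq C\dist(a'_jy,a_jy)$. By the Lipschitz bounds and
the invariance of $\mu$, induction on the length of the word then gives
$$
\int\dist(a_ux,a'_ux)\,d\mu(x)\leq C\theta2^{-\nu},\qquad u\in W.
$$
Hence, outside a set of measure $C\sqrt\theta$, all these distances are at most
$\sqrt\theta\,2^{-\nu}$. Take $\theta\leq4^{-S}$ and use eq.\,(\ref{eq:edge}) with
$\eta=2^S\sqrt\theta$. Outside a set of measure $CS2^S\sqrt\theta+o(1)$ we get
$a_ux\sim_ka'_ux$ for all $u\in W$ and all $k$ with $\nu<k\leq\nu+S$. At such
points $R(a,A)\psi$ and $R(a',A)\psi$ are equal. Since these two functions and
$\zeta$ are bounded by $C$, it is enough to choose $\theta$ small. \fin

\noindent{\em Proof of Theorem~\ref{th:range}.} A random pattern consists of at
most $2^{\nu d}$ independent blocks of choices, one for each cube of generation
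$\nu$ in $Z$. The operator $R$ is bounded by $C$ on $L^1$ and on $L^\infty$, so that
a change in one block changes $\Psi(a)$ by at most $C2^{-\nu d}$. The bounded
differences inequality~\cite{McD} states that a function of $l$ independent
variables, which changes by at most $\delta$ when one of them is changed, falls
below its mean by $\kappa$ or more with probability at most
$\exp(-2\kappa^2/l\delta^2)$. By Lemma~\ref{lem:mean}, for large $\nu$ and each
$a\in\B$,
\begin{equation}\label{eq:conc}
\mathrm{Prob}\,\{\Psi(a)<3\kappa\}\leq\exp(-c_02^{\nu d}),
\end{equation}
with $c_0>0$ independent of $a,A,Z,\nu$.

Let $\B_\nu$ be the set of the $a\in\B$ which, as vector valued functions, can be
written as $a=f+f'$ with $\|f\|_{H^2}\leq2^{\nu/2}$ and $\|f'\|_{H^1}\leq\rho$. For
$s=1,2$ and $0<t\leq1$, the unit ball of $H^s(M)$ is covered by $\exp(Ct^{-d/s})$
balls of radius $t$ of $L^2(M)$~\cite{BS}. Hence $\B_\nu$ has a subset which is
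$\theta2^{-\nu}$-dense in it for the $L^2$ norm and whose cardinality has logarithm
at most
$$
C\,(2^{3\nu/2}/\theta)^{d/2}+C\,(\rho\,2^\nu/\theta)^d .
$$
We choose $\rho$, independently of $A$ and $Z$, so small that this is less than
$c_02^{\nu d}/2$ for large $\nu$. By eq.\,(\ref{eq:conc}) and
Lemma~\ref{lem:stab}, the inequality
\begin{equation}\label{eq:all}
\Psi(a)\geq2\kappa\qquad\mbox{for all }a\in\B_\nu
\end{equation}
fails with probability at most $\exp(-c_02^{\nu d}/2)$. There are countably many
weights. By the Borel--Cantelli lemma we can therefore choose the patterns so that,
for every weight, eq.\,(\ref{eq:all}) holds for all sufficiently large $\nu$.

Let now $A,a,a^\nu,\xi^\nu$ be as in the statement. Approximating $a$ in $H^1$ by a
smooth function, we see that $a^\nu\in\B_\nu$ for large $\nu$. With $P$ and $R$
evaluated at $(a^\nu,A)$, eqs.\,(\ref{eq:R}) and (\ref{eq:all}) give
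$$
\langle\zeta^\nu-P\xi^\nu,\,R\psi^\nu\rangle\geq2\kappa-\|RP\|\,L\sqrt n\geq\kappa .
$$
Since $\|R\psi^\nu\|_\infty\leq C$, eq.\,(\ref{eq:range}) follows with
$c=\kappa/C$. \fin

\section{Number of generators and failure of the Schreier property}

To return to eqs.\,(\ref{eq:words}) we have to integrate the fields of a pattern
and compare the solutions before and after the perturbation. Let $U\subset M$ be
open. For $g\in\D^n$ define the {\em energy}
$$
\mathcal E(g)=\min\big\{\|a\|_{H^r}^2:\ a\in\B,\ a_{w_i}=g_i\mbox{ on }U
\mbox{ for all }i\big\},
$$
with $\mathcal E(g)=\infty$ if there is no such $a$. The minimum is attained, by the
compactness of $\B$. Tuples of maps are composed componentwise.

Given a pattern of level $\nu$ on an admissible set $Z\subset U$, and
$0<\eps\leq1$, let $\phi^\nu=(\phi^\nu_1,\dots,\phi^\nu_n)\in\D(U)^n$ be the time
$\eps$ maps of the fields (\ref{eq:Y}).

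\begin{Lemma}\label{lem:flow}
With constants independent of $Z$, $S$ and the pattern, one has on $Z$

\noindent i) $j(\phi^\nu_i,x)=1+\eps\,\zeta^\nu_i(x)+O(\eps^2)+O(2^{-\nu})$;

\noindent ii) $|D^r(\phi^\nu-\id)|\leq C_2\,\eps$.

\noindent As $\nu\to\infty$, $\phi^\nu\to\id$ in $C^{r-1}$ and
$D^r(\phi^\nu-\id)\to0$ weakly in $L^2$.
\end{Lemma}

\Pf On a subcube $y+hI$ of the pattern, with $z=(x-y)/h$ and
$t=\sigma\eps h^{r-1}$,
$$
\phi^\nu_i(x)-x=h\big(\exp(tX_p)(z)-z\big),
$$
and $\exp(tX_p)-\id=tX_p+O(t^2)$ in $C^r(I)$. Hence the derivatives of
$\phi^\nu_i-\id$ of order less than $r$ are $O(h)$, and that of order $r$ is
$\sigma\eps D^rX_p(z)+O(\eps^2)$. This gives i), ii) and the convergence in
$C^{r-1}$. The weak convergence follows from the last two facts. \fin

\begin{Proposition}\label{pr:energy}
For every $\Lambda>0$ there is $\eps_0>0$ such that each admissible set
$Z\subset U$ carries a sequence of patterns with the following property. If
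$0<\eps<\eps_0$ and $\mathcal E(g)<\infty$, then for all large $\nu$
\begin{equation}\label{eq:incr}
\mathcal E(g\circ\phi^\nu)\geq\mathcal E(g)+\Lambda\eps^2 .
\end{equation}
\end{Proposition}

\Pf Take the patterns and the constants $\rho,c$ of Theorem~\ref{th:range}, with
$L=C_1\sqrt\Lambda+1$. Suppose that eq.\,(\ref{eq:incr}) fails along a sequence of
levels, and let $a^\nu$ be minimizers for $g\circ\phi^\nu$. We may assume that
$a^\nu$ converges to some $a\in\B$, uniformly and weakly in $H^r$. Since
$\phi^\nu\to\id$ uniformly, $a_{w_i}=g_i$ on $U$, so that
$\|a\|_{H^r}^2\geq\mathcal E(g)$. By weak convergence,
$$
\limsup\|a^\nu-a\|_{H^r}^2=\limsup\|a^\nu\|_{H^r}^2-\|a\|_{H^r}^2
\leq\Lambda\eps^2 .
$$

We apply Lemma~\ref{lem:lin} with $\beta=\sqrt\Lambda\,\eps$. Almost everywhere on
$Z$,
$$
v^\nu_{w_i}(x)=j(g_i,x)^{-1}j(g_i,\phi^\nu_ix)\,j(\phi^\nu_i,x),
$$
and the product of the first two factors is bounded and tends to $1$ in measure. By
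Lemma~\ref{lem:flow}, i), and eq.\,(\ref{eq:lin}),
$$
\limsup\big\|\zeta^\nu-P(a^\nu,A)(\xi^\nu/\eps)\big\|_{L^1(Z)}
\leq C(1+\Lambda)\,\eps ,
$$
with $C$ independent of $g,Z,\eps$. Moreover $\|\xi^\nu/\eps\|_2\leq L$ for large
$\nu$, and $\limsup\|a^\nu-a\|_{H^1}\leq\sqrt\Lambda\,\eps$. This contradicts
Theorem~\ref{th:range} as soon as $C(1+\Lambda)\eps<c$ and
$\sqrt\Lambda\,\eps<\rho$. \fin

Since $\eps_0$ does not depend on $g$ and $Z$, the Proposition can be iterated.

\begin{Theorem}\label{th:main}
Let $1\leq r<\infty$, let $U\subset M$ be open and let $G$ be a closed subgroup of
$\D$ containing $\D(U)$. For a residual set of $(g_1,\dots,g_n)\in G^n$ the
following holds. If a subgroup of $\Lip$ generated by $m$ elements contains maps
$h_1,\dots,h_n$ with $h_i=g_i$ on $U$, then
\begin{equation}\label{eq:main}
m\geq n\,\mu(U).
\end{equation}
In particular, if $G\supset\D(M)$, a generic $n$-tuple of $G$ lies in no subgroup
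of $\Lip$ with fewer than $n$ generators.
\end{Theorem}

\Pf Fix $m<n\mu(U)$, the words $w_i$ and an integer $K$. The set
$\Y=\{g\in G^n:\mathcal E(g)<\infty\}$ is closed, because $\B$ is compact in the
uniform topology. There are countably many choices of $m,w_i,K$, so that it is
enough to prove that $\Y$ has empty interior. Suppose that $g$ is an interior point
of $\Y$.

Choose $\kappa>0$ and a finite union $Z_0\subset U\cap\Omega$ of closed cubes of the
same generation, with $n\mu(Z_0)>m+7\kappa$. We consider smooth tuples
$\Phi\in\D(U)^n$ which map each of these cubes to itself and are the identity
outside $Z_0$, and we write $\Theta=D^r(\Phi-\id)$. Call $\Phi$ {\em small} if, on
$Z_0$,
$$
\|\Phi-\id\|_{C^{r-1}}<\delta,\qquad|\Theta|\leq2\delta .
$$
We fix $\delta\in(0,1)$ such that $g\circ\Phi\in\Y$ for all small $\Phi$. Let
$\Lambda>0$ be arbitrary and take $\eps<\eps_0$, with $\eps_0$ as in
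Proposition~\ref{pr:energy}, such that $3C_2\eps<\delta$.

Suppose that $\Phi$ is small and that
\begin{equation}\label{eq:room}
\|\Theta\|_2^2\leq\kappa\delta^2/n .
\end{equation}
Then the set where $|\Theta|\geq\delta$ has measure at most $\kappa/n$. Hence there
is an admissible set $Z\subset Z_0$ on which $|\Theta|<\delta$. Let $\phi^\nu$ be
given by Proposition~\ref{pr:energy} for this $Z$, and put
$\Phi'=\Phi\circ\phi^\nu$, $\Theta'=D^r(\Phi'-\id)$. Outside $Z$ one has
$\Theta'=\Theta$. As $\nu\to\infty$, Lemma~\ref{lem:flow} and the chain rule give
$\Phi'\to\Phi$ in $C^{r-1}$ and, uniformly on $Z$,
$$
\Theta'=\Theta+D\Phi\cdot D^r(\phi^\nu-\id)+o(1).
$$
The middle term is bounded by $3C_2\eps$ and tends weakly to zero. Therefore, for
$\nu$ large enough, $\Phi'$ is small and
$$
\|\Theta'\|_2^2\leq\|\Theta\|_2^2+10\,C_2^2\eps^2,\qquad
\mathcal E(g\circ\Phi')\geq\mathcal E(g\circ\Phi)+\Lambda\eps^2 .
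$$

We start from $\Phi=\id$ and repeat this step. Eq.\,(\ref{eq:room}) allows at least
$c_2/\eps^2$ steps, where $c_2=\kappa\delta^2/(10nC_2^2)$ does not depend on
$\Lambda$. We thus reach a small $\Phi$ with
$$
c_2\Lambda\leq\mathcal E(g\circ\Phi)\leq\sup_{a\in\B}\|a\|_{H^r}^2<\infty .
$$
Since $\Lambda$ is arbitrary, this is a contradiction. \fin

The factor $\mu(U)$ in eq.\,(\ref{eq:main}) cannot be improved in general. Let $U$
be the strip $0<x_1<1/l$ of the torus $\R^2/\mathbb Z^2$, and let $T$ be the
translation by $1/l$ in $x_1$. For $g_1,\dots,g_l\in\D(U)$, the map
$a=\prod_iT^ig_iT^{-i}$ satisfies $T^{-i}aT^i=g_i$ on $U$. Hence
$\lceil n\mu(U)\rceil+1$ generators are enough for any $n$ elements of $\D(U)$.

The local form of Theorem~\ref{th:main} allows us to pass to commutators, so that
the following result does not depend on the existence of abelian quotients.

\begin{Theorem}\label{th:schreier}
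Let $1\leq r<\infty$ and let $H$ be a subgroup of $\Lip$ which contains the
commutator subgroup of $\D(U)$ for some nonempty open set $U$. Then $H$ has a
countable subset which lies in no finitely generated subgroup of $\Lip$, and so $H$
does not have the Schreier property. In particular, this applies to
$\Diff^r_0(S^2,\mathrm{area})$ and to the group of Hamiltonian $C^r$
diffeomorphisms of the torus.
\end{Theorem}

\Pf Choose $f\neq\id$ in $\D(U)$ and a nonempty open set $U'\subset U$ with
$f(U')\cap U'=\emptyset$. Every $g\in\D(U')$ fixes the complement of $U'$
pointwise. Hence the commutator $[g,f]=gfg^{-1}f^{-1}$, which belongs to $H$,
agrees with $g$ on $U'$.

For each $n$, choose $(g_{n,1},\dots,g_{n,n})$ in the residual set given by
Theorem~\ref{th:main} for $U'$ and $G=\D(U')$. If a subgroup of $\Lip$ with $m$
generators contained all the commutators $[g_{n,i},f]$, we would have
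$m\geq n\mu(U')$ for every $n$, which is impossible.

Finally, $\D(U)$ is the closure of a connected group of smooth diffeomorphisms with
zero flux. It is therefore contained in the identity component of $\D$ and, on the
torus, in the kernel of the mean rotation vector. This gives the last statement.
\fin

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, Distortion elements in $\Diff^\infty(\R/\mathbb Z)$,
arXiv:0808.2334.

\bibitem{BS} M. Sh. Birman and M. Z. Solomjak, Piecewise-polynomial approximations
of functions of the classes $W^\alpha_p$, Mat. Sb. {\bf 73} (1967), 331--355.

\bibitem{CF} D. Calegari and M. H. Freedman, Distortion in transformation groups,
with an appendix by Y. de Cornulier, Geom. Topol. {\bf 10} (2006), 267--293.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a
differential inclusion, Ann. of Math. {\bf 170} (2009), 1417--1436.

\bibitem{Fox} R. H. Fox, Free differential calculus I, Ann. of Math. {\bf 57}
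(1953), 547--560.

\bibitem{Ga1} D. Gaboriau, Co\^ut des relations d'\'equivalence et des groupes,
Invent. Math. {\bf 139} (2000), 41--98.

\bibitem{Ga2} D. Gaboriau, Invariants $\ell^2$ de relations d'\'equivalence et de
groupes, Publ. Math. IH\'ES {\bf 95} (2002), 93--150.

\bibitem{Gal} F. Galvin, Generating countable sets of permutations, J. London Math.
Soc. {\bf 51} (1995), 230--242.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for
groups, J. London Math. Soc. {\bf 24} (1949), 247--254.

\bibitem{Ki} B. Kirchheim, {\em Rigidity and Geometry of Microstructures}, Lecture
Notes 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\eps$-entropy and
$\eps$-capacity of sets in function spaces, Uspekhi Mat. Nauk {\bf 14} (1959),
no.~2, 3--86.

\bibitem{LM} F. Le Roux and K. Mann, Strong distortion in transformation groups,
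Bull. London Math. Soc. {\bf 50} (2018), 46--62; arXiv:1610.06720.

\bibitem{SB} R. D. Mauldin (ed.), {\em The Scottish Book}, 2nd ed., Birkh\"auser,
2015.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in {\em Surveys
in Combinatorics 1989}, London Math. Soc. Lecture Note Ser. 141, 148--188.

\bibitem{Mi} E. Militon, \'El\'ements de distorsion du groupe des
diff\'eomorphismes isotopes \`a l'identit\'e d'une vari\'et\'e compacte,
arXiv:1005.1765.

\bibitem{Vi} A. G. Vitushkin, On Hilbert's thirteenth problem, Dokl. Akad. Nauk
SSSR {\bf 95} (1954), 701--704.

\end{thebibliography}

\end{document}
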